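\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{On the realizability of tropical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical ideals provide the equations of tropical scheme theory, but not all of them come from ideals over a field. We identify an axiom that accounts for the difference: it asks that two relations can be multiplied, as they can in a congruence. Suppose that a tropical ideal satisfies the analogue of Krull's intersection theorem, as the tropicalization of every prime ideal does, and that its dimension modulo lineality is at least four. We prove that it is realizable over a valued field if and only if it satisfies this axiom. In particular its realizability depends only on the supports of its polynomials. We deduce a combinatorial characterization of the realizable indecomposable tropical cycles of every dimension.
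\end{abstract}

\maketitle

\section{Introduction}

One aim of commutative algebra over the tropical semifield $\T$ is to describe tropicalizations without referring to the varieties they come from. Jo\'o and Mincheva developed a dimension theory based on prime congruences \cite{JM15}. J. and N. Giansiracusa attached a congruence of tropical polynomials to every subscheme of a torus \cite{GG16}, and Maclagan and Rinc\'on abstracted the matroid structure of this construction into the notion of a tropical ideal \cite{MR18}. Tropical ideals have Hilbert polynomials and balanced varieties \cite{MR18,MR22}, and their coordinate semirings have the expected Krull dimension \cite{JM25}.
\par\smallskip
However, some tropical ideals are not \emph{realizable}, that is, they are not tropicalizations of ideals over a valued field \cite{MR18,AR22,FGGM25}. This paper concerns the question of what has to be added to the definition to obtain exactly the realizable ones.
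\par\smallskip
Congruences suggest an answer. If a congruence contains $(f_0,f_1)$ and $(g_0,g_1)$, then it contains $(f_0g_0,f_1g_1)$. Likewise, an ideal of a commutative ring that contains $f_0+f_1$ and $g_0+g_1$ also contains $f_0g_0-f_1g_1$. We call a tropical ideal \emph{multiplicative} if the supports of its polynomials obey this rule. We call it \emph{separated} if it satisfies the analogue of Krull's intersection theorem; the tropicalization of every prime ideal is separated. Its \emph{essential dimension} is the dimension of the recession fan of its variety, modulo the lineality space of that fan. Precise statements are in Definition \ref{def:main}. Our main result is Theorem \ref{thm:main}:

\begin{theorem}
A separated tropical ideal of essential dimension at least $4$ is realizable if and only if it is multiplicative.
\end{theorem}

No field is given in advance. Its addition, its valuation and the classical ideal are all produced from the tropical ideal. This is in contrast with the theory of finite matroids, where representability has no finite axiomatization in a natural logical language \cite{MNW18}, and where a representable matroid can carry non-representable valuations. Here one condition on pairs of circuits suffices, and the coefficients impose no further obstruction (Corollary \ref{cor:supports}).
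\par\smallskip
The theorem fails in dimension $0$ (Proposition \ref{prop:example}), and we do not know whether it holds in essential dimensions $1$, $2$ and $3$. For tropical cycles the restriction can be avoided by taking the product with a fixed tropical hyperplane (Corollary \ref{cor:cycles}).
\par\smallskip
The proof has two main steps, both carried out in the matroid that the ideal defines on the set of monomials. The first is Proposition \ref{prop:triple}: by joining distant translates of a finite set of monomials with long paths of relations, we find its tensor product with the three point line among the minors of this matroid. This gives coordinates in a valued division ring. The second is Proposition \ref{prop:commute}, where parallelograms of such paths show that the coordinates commute and do not change under translation.
\par\smallskip
Section \ref{sec:prelim} gives the definitions and the results that we quote. Section \ref{sec:main} proves the theorem and its corollaries.

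\section{Preliminaries}\label{sec:prelim}

We write $\T$ multiplicatively, as $(\R_{\geq0},\max,\cdot)$. A \emph{valued} field or division ring is one with a non-archimedean absolute value, possibly trivial. An ideal $I$ of the Laurent polynomial semiring $\T[\Z^n]$ is a \emph{tropical ideal} if it satisfies the elimination axiom: whenever $f,g\in I$ have equal nonzero coefficients $f_u=g_u$, there is an $h\in I$ with $h_u=0$ and $h_m\leq\max(f_m,g_m)$ for all $m$, with equality if $f_m\neq g_m$. All ideals are assumed to be proper. For an ideal $\mathfrak a\subset k[\Z^n]$ over a valued field, $\trop(\mathfrak a)$ is the $\T$-span of the polynomials $\sum|c_m|x^m$ with $\sum c_mx^m\in\mathfrak a$.

The minimal nonempty supports of elements of $I$ are the circuits of a loopless matroid $M$ on $\Z^n$, invariant under translations. It is a valuated matroid: each circuit supports a polynomial of $I$ that is unique up to a scalar, and these polynomials span $I$ \cite{MR18}. We refer to \cite{Ox11} for matroids, and write $r$ for rank and $\cl$ for closure. For finite sets put
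$$\sqcap(A,B)=r(A)+r(B)-r(A\cup B),$$
and for infinite sets take the supremum over finite subsets. The sets are \emph{skew} if $\sqcap(A,B)=0$.

By a \emph{minor} of $M$ we mean $(M/Q)|V$ with $V$ finite. One can always replace $Q$ by a finite subset. Minors are valuated, by erasing the terms that lie in $Q$. Contracting a set that is skew to $V$ does not change the valuated matroid on $V$.

The variety $V(I)$ is the set of linear forms $w\in\R^n$ such that, for every nonzero $f\in I$, the maximum of $\log f_m+w(m)$ is attained at least twice. Let $\Sigma$ be the set of $w$ whose maximum on each circuit is attained at least twice. This is the variety of the tropical ideal obtained by making all coefficients of the circuits equal to $1$. The initial matroid $\init_wM$ is the direct sum over $c\in\R$ of the matroids $(M/\{w<c\})|\{w=c\}$. It is loopless exactly when $w\in\Sigma$.

\begin{proposition}[\cite{MR18,MR22}]\label{prop:MR}\
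\begin{itemize}
\item[(i)] $V(I)$ is the support of a nonempty finite polyhedral complex, and is cut out by finitely many elements of $I$. Its dimension depends only on $M$, and its top-dimensional part is balanced with positive multiplicities.
\item[(ii)] $\Sigma$ is the support of a finite rational fan such that $\init_wM$ is constant on each relatively open cone.
\end{itemize}
\end{proposition}

It follows that $\dim\Sigma=\dim V(I)$, and that $\Sigma$ is the recession fan of $V(I)$. Indeed, the direction of any ray in $V(I)$ lies in $\Sigma$. Conversely, for $w\in\Sigma$ the valuated matroid $\init_wM$ defines a proper tropical ideal, and if $v$ is in its variety then $v+tw\in V(I)$ for large $t$.

We write $H_w(t)=\{m:w(m)\leq-t\}$.

\begin{definition}\label{def:main}
Let $I$ be a tropical ideal.
\begin{itemize}
\item[(i)] $I$ is \emph{multiplicative} if the following holds for any two partitioned circuits $A_0\sqcup A_1$ and $B_0\sqcup B_1$. List the sums $a+b$ for $(a,b)\in(A_0\times B_0)\cup(A_1\times B_1)$. Then every element that occurs exactly once in the list is in the closure of the others.
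\item[(ii)] $I$ is \emph{separated} if for every integral $w\in\Sigma$, each finite set is skew to $H_w(t)$ when $t$ is large enough.
\item[(iii)] The \emph{essential dimension} of $I$ is $\dim\Sigma-\dim\{v:\Sigma+\R v=\Sigma\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:necessary}
Every $\trop(\mathfrak a)$ is multiplicative. If $\mathfrak a$ is prime then $\trop(\mathfrak a)$ is separated.
\end{proposition}
\begin{proof}
Here $M$ is the matroid of the monomials in $R=k[\Z^n]/\mathfrak a$. If $f=f_0+f_1$ and $g=g_0+g_1$ lie in $\mathfrak a$, then so does $f_0g_0-f_1g_1=fg_0-f_1g$. A monomial that occurs once in the expansion of the left side does not cancel, which proves the first statement.

For the second we may take $w$ to be primitive, the case $w=0$ being trivial. Choose $u$ with $w(u)=-1$. The span $R_0\subseteq R$ of $H_w(0)$ is a Noetherian domain, and for an integer $t$ the span of $H_w(t)$ is $x^{tu}R_0$. Since $w\in\Sigma$ we have $1\notin x^uR_0$. By Krull's intersection theorem $\bigcap_tx^{tu}R_0=0$, so a finite dimensional subspace of $R$ meets $x^{tu}R_0$ trivially for large $t$.
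\end{proof}

We will use two classical theorems. The \emph{order} of a partition $(A,B)$ of a matroid is $\sqcap(A,B)$. It does not increase on passing to a minor.

\begin{theorem}\label{thm:classical}\
\begin{itemize}
\item[(i)] {\rm(Tutte's linking theorem, \cite[Section 8.5]{Ox11})} Let $V,P$ be disjoint subsets of a finite matroid. If every partition $(A,B)$ with $V\subseteq A$ and $P\subseteq B$ has order at least $N$, then $\sqcap(V,P)\geq N$ in the contraction by some set disjoint from $V\cup P$.
\item[(ii)] {\rm(Veblen and Young, see \cite[Sections 6.1 and 6.9]{Ox11})} A connected simple matroid of finite rank $N\geq4$, possibly infinite, in which every line meets every hyperplane is the projective geometry of $D^N$ for a division ring $D$.
\end{itemize}
\end{theorem}

A \emph{representation} of a valuated matroid over a valued division ring $D$ is a map $\rho$ to a left $D$-vector space that represents the underlying matroid, and for which there are real \emph{weights} $\lambda(m)>0$ with the following property. If $\sum c_m\rho(m)=0$ is the relation on a circuit, then the coefficients of that circuit are proportional to $\lambda(m)|c_m|$. Two vector configurations are \emph{equivalent} if they differ by rescaling the vectors and by a linear isomorphism of their spans. Over fields the next lemma is due to Dress and Wenzel \cite{DW92}.

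\begin{lemma}\label{lem:valuation}
Suppose that the simplification of a loopless valuated matroid is the projective geometry of $D^N$, with $N\geq4$. Then the valuated matroid has a representation for some absolute value on $D$.
\end{lemma}
\begin{proof}
Parallel elements differ only by a weight, so assume that there are none. For independent $u,v\in D^N$, let $c(u,v)$ be the ratio of the coefficients of $[u]$ and $[v]$ in the circuit $\{[u],[v],[u-v]\}$. If $u,v,z$ are independent, then contracting the line through $[u-v]$ and $[v-z]$ makes them parallel, and elimination gives $c(u,v)c(v,z)=c(u,z)$. The complex of independent subsets of $D^N$ is simply connected, so $c(u,v)=\|u\|/\|v\|$ for a positive function $\|\cdot\|$ on the nonzero vectors.

Since $c(au,av)=c(u,v)$, the ratio $|a|=\|av\|/\|v\|$ does not depend on $v$. Hence it is multiplicative, and $|-1|=1$. In a minimal relation $\sum v_i=0$ the span of the $v_i$ with $i\geq3$ contains $v_1+v_2$. Contracting this span shows that the coefficients of $[v_1]$ and $[v_2]$ have ratio $\|v_1\|/\|v_2\|$, as required. Finally, for distinct nonzero $a,b$, eliminating $[u]$ from $\{[u],[v],[u+av]\}$ and $\{[u],[v],[u+bv]\}$ gives $|a-b|\leq\max(|a|,|b|)$.
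\end{proof}

\begin{remark}
Las Vergnas showed that the V\'amos matroid has no tensor product with the three point line $U_{2,3}$ \cite{LV81}. Draisma and Rinc\'on used this to find a Bergman fan that is not the variety of a tropical ideal \cite{DR21}, and Anderson related that question to symmetric powers of matroids \cite{An24}. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz characterized the connected matroids that are representable over a division ring by means of iterated tensor products with $U_{2,3}$ \cite{BGI25}. The way we obtain intersection points from a tensor product in Proposition \ref{prop:skew} follows their idea. Our work lies in constructing the tensor products, and in passing from a division ring to an ideal over a field.
\end{remark}

We end this section by showing that some bound on the dimension is needed. The example is one of the tropical ideals of degree two described in \cite{AR22}.

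\begin{proposition}\label{prop:example}
There is a separated multiplicative tropical ideal of dimension $0$ that is not realizable.
\end{proposition}
\begin{proof}
Take the rank two matroid on $\Z^2$ whose parallel classes are the cosets of $4\Z^2$, with all coefficients equal to $1$. Then $\Sigma=\{0\}$, so the ideal is separated.

Consider a list as in Definition \ref{def:main}(i). If one of the four parts is empty, then the list consists of translates of a circuit. Suppose that none is empty. If one circuit is a parallel pair, then the classes of the entries are those of a translate of the other circuit. Otherwise the list contains two disjoint pairs of entries, each pair meeting two classes. So either it meets three classes, or every class that it meets contains two entries. In all cases the required condition holds.

A realization would have colength two. Over an algebraically closed field $k$ it would define two points or a double point. The ratio of the points, or the tangent vector, would then embed $(\Z/4\Z)^2$ in $k^*$ or in $(k,+)$, which is impossible.
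\end{proof}

\section{Realizability of multiplicative tropical ideals}\label{sec:main}

Until the end of the proof of Theorem \ref{thm:main}, $I$ is separated, multiplicative and of essential dimension at least $4$. The connected components of $M$ are the cosets of the lattice $\Lambda$ generated by the differences of elements within circuits. The restriction of $I$ to $\T[\Lambda]$ satisfies the same hypotheses, and a realization of it generates a realization of $I$. We therefore assume that $M$ is a connected matroid on $\Lambda$.

Our first observation is that $M$ is in fact as highly connected as possible.

\begin{lemma}\label{lem:connected}\
\begin{itemize}
\item[(i)] There are integral $w_1,w_2\in\Sigma$ such that for every $t$, each finite set lies in $\cl(B_1\cup B_2)$ for some finite connected sets $B_i\subset H_{w_i}(t)$.
\item[(ii)] Every partition $(A,B)$ of $\Lambda$ has order $\min(r(A),r(B))$.
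\end{itemize}
\end{lemma}
\begin{proof}
By balancing, $\Sigma$ would be a linear space if it were convex. So there are integral $w_1,w_2\in\Sigma$ with $w_0=w_1+w_2\notin\Sigma$, and they are linearly independent. On some circuit $w_0$ has a unique maximum. By translating this circuit we see that every element is in the closure of elements on which $w_0$ is smaller. Hence $H_{w_0}(2t)$ spans $M$ for every $t$, and so does the larger set $H_{w_1}(t)\cup H_{w_2}(t)$.

Choose a basis of the lattice $\Lambda$, and a finite connected set $F$ containing it and $0$. If $S$ is connected in the corresponding unit grid, then $F+S$ is connected in $M$. A half-space is connected in the grid, as one sees by first taking the steps that decrease the linear form. Applying this to half-spaces $H_{w_i}(t')$ with $F+H_{w_i}(t')\subseteq H_{w_i}(t)$ proves (i).

For (ii) we may assume that the order is finite. Call $m$ mixed if $F+m$ meets both $A$ and $B$. The partition then has order at least $1$ on $F+m$. If $w_i$ were unbounded below on the mixed elements, separatedness would give a sequence of such translates, each skew to the union of the earlier ones, and the order would be infinite. Thus for large $t$ each $H_{w_i}(t)$ lies on one side of the partition. These two half-spaces intersect, so they lie on the same side. That side spans $M$, and (ii) follows.
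\end{proof}

Next we describe $M$ by a periodic bipartite graph. In the realizable case the graph records which terms occur in the power series expansions of the monomials along a boundary divisor.

Fix a relatively open cone $\sigma\subset\Sigma$ of dimension $d=\dim\Sigma\geq4$ as in Proposition \ref{prop:MR}(ii), and put $\Lambda_\sigma=\Lambda\cap\sigma^\perp$. A \emph{frame} consists of an integral $w\in\sigma$, a complement $L$ of $\Lambda_\sigma$ in $\Lambda$, and linearly independent vectors $e_1,e_2,e_3\in L\cap w^\perp$. We fix a frame, denote the group generated by the $e_i$ by $\Z^3$, and write $H(t)=H_w(t)$.

Every form in $\sigma$ is constant on each circuit of $\init_wM$. So this loopless matroid is the direct sum of its restrictions to the cosets of $\Lambda_\sigma$. Choose a basis $\B_0$ of its restriction to $\Lambda_\sigma$, and put $\B=\B_0+L$. Then $\B$ is invariant under $\Z^3$, and $\B\setminus H(t)$ is a basis of $M/H(t)$ for every $t$. In particular $\B$ is an infinite independent set of $M$.

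We call the elements of $\B$ \emph{columns}, and the other elements of $\Lambda$ \emph{rows}. A row is \emph{adjacent} to a column if the column lies in its fundamental circuit in $M/H(t)$. This does not depend on $t$, provided that neither element is in $H(t)$. Two sets \emph{touch} if they intersect or are joined by an edge. For a finite set $\Delta$ put
$$M[\Delta]=\big(M/(H(t)\cup(\B\setminus\Delta))\big)|\Delta,$$
where $t$ is any integer with $H(t)\cap\Delta=\emptyset$. This matroid has basis $\Delta\cap\B$, and its fundamental graph is the induced subgraph on $\Delta$. If $\Delta\subseteq\Delta'$ then $M[\Delta]$ is a minor of $M[\Delta']$. It is a restriction when no row of $\Delta$ is adjacent to a column of $\Delta'\setminus\Delta$. All these notions are invariant under $\Z^3$.

\begin{lemma}\label{lem:graph}\
\begin{itemize}
\item[(i)] If $\Delta,\Delta'$ are finite, then $\Delta$ touches $\Delta'+\alpha$ for only finitely many $\alpha\in\Z^3$.
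\item[(ii)] If $V$ is finite, then $M[\Delta]|V=M|V$ for all large enough $\Delta$.
\item[(iii)] The graph is connected.
\end{itemize}
\end{lemma}
\begin{proof}
A row has finitely many neighbours outside $H(t)$, and $w$ vanishes on $\Z^3$. This gives (i). For (ii), choose $t$ such that $V$ is skew to $H(t)$, and let $\Delta$ contain $V$ and all neighbours of its rows outside $H(t)$. By (ii) every circuit of $M$ is a circuit of some $M[\Delta]$, so it lies in one component of the graph. As $M$ is connected, (iii) follows.
\end{proof}

Choose a finite set $\Omega$ that is connected in the graph and contains $0,e_1,e_2,e_3$. We call $\Omega+S$ the \emph{tube} over $S\subseteq\Z^3$. It is connected if $S$ is connected in the unit grid, and there is an integer $\delta>0$ such that tubes over sets at distance at least $\delta$ do not touch.

The tube over $\Z e_3$ is a connected, locally finite graph with two ends. Let $T$ be a two-way infinite geodesic in it joining the ends. It is an induced path. After translating $\B$, $\Omega$ and $T$ together, we may assume that $0$ is a column on $T$. All elements of $\Z^3$ are then columns. Let $T^+$ and $T^-$ be the halves of $T$ that start at $0$ and go in the directions $e_3$ and $-e_3$.

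\begin{definition}
A \emph{gadget} is a finite set $\Delta$ together with a basis $J\sqcup P$ of $M[\Delta]$, where $P$ consists of columns, called \emph{ports}. Its \emph{matroid} is $M[\Delta]/J$. The \emph{support} of an element of $\Delta\setminus(J\cup P)$ is the set of ports in its fundamental circuit. The gadget \emph{carries} a set $V\subseteq\Delta\setminus(J\cup P)$ if its matroid restricts to $M|V$ on $V$.

A finite family of gadgets is \emph{compatible} if an element shared by two members is a port of both, and every edge of their union lies in one member.
\end{definition}

The union of a compatible family is again a gadget. Indeed, each $M[\Delta]$ is a restriction of the corresponding matroid of the union, so the union of the sets $J\sqcup P$ spans, and its size is the number of columns. It follows that the matroid of the union restricts to the matroid of each member.

A port can be moved along an induced path that starts there, ends at a column, and has no other contact with the gadget. One adds the path to $\Delta$ and its rows to $J$. This only adds elements parallel to the old port.

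The following lemma is the only place where multiplicativity is used.

\begin{lemma}\label{lem:product}
Let $G,G'$ be gadgets with sets of ports $P,P'\subset\Z^3$, and suppose that the gadgets $G+q$ $(q\in P')$ and $G'+p$ $(p\in P)$ are compatible. Let $m$ and $m'$ be elements of the matroids of $G$ and $G'$ that are not ports, and let $m'$ have support $P'$. Then in the matroid of the union, for every $q\in P'$,
$$m+q\in\cl\big(\{m+q':q'\in P',\ q'\neq q\}\cup\{m'+p:p\in P\}\big).$$
\end{lemma}
\begin{proof}
Choose $H(t)$ disjoint from both gadgets. Lift the fundamental circuit of $m$ in $G$ to a circuit of $M/H(t)$, and then to a circuit $A_0\sqcup A_1$ of $M$, where $A_1\subseteq P$ is the support of $m$. Apart from $m$, the set $A_0$ consists of elements of $J$, elements of $H(t)$, and columns outside $G$ that are adjacent to rows of $G$. By compatibility, their translates by $P'$ are all contracted in forming the matroid of the union. In the same way $m'$ gives a circuit $B_0\sqcup B_1$ with $B_0=P'$ and $m'\in B_1$.

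In the list of Definition \ref{def:main}(i), the entries that are not contracted are $m+q$ for $q\in P'$ and $m'+p$ for $p\in A_1$. They are distinct, since they are non-ports of different members of the family. Hence $m+q$ occurs exactly once, and the claim follows.
\end{proof}

We now show that any finite set can be connected to ports in prescribed positions. Coordinates on $\Z^3$ are denoted by $\alpha_1,\alpha_2,\alpha_3$.

\begin{lemma}\label{lem:link}
Let $V$ be a finite set of rank $N\geq1$. There is a finite set $\Delta_V$ with the following property. For all integers $K\geq\delta$ and $Z\geq0$ there are $z\geq Z$ and a gadget with ports $p_i=iKe_1$, $1\leq i\leq N$, that carries $V+ze_3$ and is contained in the union of
\begin{itemize}
\item the set $\Delta_V+ze_3$,
\item the tube over $\{\alpha_2=0,\ \alpha_3\geq Z\}$,
\item the paths $T^++p_i$.
\end{itemize}
\end{lemma}
\begin{proof}
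The rays $R_i=T^-+i\delta e_1$ do not touch one another. Exhaust $\Lambda$ by increasing finite sets $W_s\supseteq V$. Form $\Delta_s$ by adding to $W_s$ an initial segment of each $R_i$, ending at a column so far out that the part of $R_i$ from that column on does not touch $W_s$. Let $P_s$ be the set of these $N$ columns.

We claim that for large $s$, every partition $(A_s,B_s)$ of $M[\Delta_s]$ with $V\subseteq A_s$ and $P_s\subseteq B_s$ has order at least $N$. If not, a subsequence of offending partitions converges pointwise to a partition $(A,B)$ of $\Lambda$. Let $j$ be the number of rays with a column in $B$. Then $r(B)\geq j$ and $r(A)\geq N\geq j$. By Lemmas \ref{lem:connected}(ii) and \ref{lem:graph}(ii), the partition has order at least $j$ in $M[\Delta]$ for some finite $\Delta$.

Take $s$ large in the subsequence, so that $(A_s,B_s)$ agrees with $(A,B)$ on $\Delta$. On each of the other $N-j$ rays, the columns of a long initial segment lie in $A_s$, while the column in $P_s$ lies in $B_s$. So this ray has an edge in $\Delta_s$ that joins $A_s$ to $B_s$ and does not touch $\Delta$. Adding these edges to $\Delta$ gives a minor of $M[\Delta_s]$ which is the direct sum of $M[\Delta]$ and $N-j$ parallel pairs, each split by the partition. The order is therefore at least $N$, a contradiction.

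Fix a large $s$ for which also $M[\Delta_s]|V=M|V$, and put $\Delta_V=\Delta_s$. By Theorem \ref{thm:classical}(i) there is a set $J$ whose contraction leaves $V$ and $P_s$ of rank $N$ and with the same closure. We may take $J$ independent and enlarge it so that $J\sqcup P_s$ is a basis. This is a gadget carrying $V$.

Translate it by $ze_3$ with $z$ very large. In the plane $\alpha_2=0$ draw $N$ grid paths at mutual distance at least $\delta$. The $i$th comes down the line $\alpha_1=i\delta$, moves sideways, and continues down the line $\alpha_1=iK$. Make the sideways moves far above level $Z$ and far below the gadget. Along the $i$th path take first the ray $R_i+ze_3$ from the port on, then the tube, and finally $T^++p_i$. We obtain $N$ connected sets that do not touch one another, and each has contact with the gadget only through its port. Move the ports to the $p_i$ along shortest paths in these sets.
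\end{proof}

We call these the \emph{upper gadgets} for $V$. Interchanging $e_1$ with $e_2$, and $e_3$ with $-e_3$, we obtain \emph{lower gadgets}, with ports $jKe_2$ that are reached along translates of $T^-$.

\begin{lemma}\label{lem:adder}
There is a finite set $U$ such that in every gadget carrying a translate of $U$, some element has at least three ports in its support.
\end{lemma}
\begin{proof}
Let $A$ be a finite connected subset of $M$ of rank at least $5$. Choose $t$ so that $A$ is skew to $H_{w_1}(t)$ and to $H_{w_2}(t)$, take $B_1,B_2$ from Lemma \ref{lem:connected}(i), and put $U=A\cup B_1\cup B_2$. The argument is the same for all translates, so suppose that $U$ itself is carried and that all supports have size at most two.

View the elements of $U$ as edges and loops of a graph on the ports. A set that is connected in $M$ gives a connected subgraph, and a spanning tree of this subgraph is independent. So if the set uses $v$ ports, its rank is at least $v-1$. The set $A$ uses at least five ports. Since $A\subseteq\cl(B_1\cup B_2)$, each of them is used by $B_1$ or $B_2$. Hence some $B_i$ shares three ports with $A$, and counting ports gives
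$$r(A\cup B_i)\leq(r(A)+1)+(r(B_i)+1)-3.$$
This is impossible, as $A$ and $B_i$ are skew.
\end{proof}

We can now carry out the first main step.

\begin{proposition}\label{prop:triple}
For every minor $E$ of $M$ there is a minor of $M$ consisting of three pairwise skew copies $E_1,E_2,E_3$ of the valuated matroid $E$, such that for each $m\in E$, each of its copies $m_1,m_2,m_3$ is in the closure of the other two.
\end{proposition}
\begin{proof}
The property passes from $E$ to $E/Q$: contract the three copies of $Q$, whose union has the same closure as the union of any two. It also passes to restrictions. So we may assume that $E=M|V$, of rank $N\geq1$.

Take an upper gadget $G$ for $V$ and a lower gadget $G'$ for $U$, with $K$ and $Z$ large. By Lemma \ref{lem:adder} some element $m'$ of $G'$ has three ports $q_1,q_2,q_3$ in its support. Move the other ports of $G'$ into its set $J$.

The gadgets $G+q_j$ and $G'+p_i$ are compatible. Indeed, $\Delta_V$ and $\Delta_U$ do not depend on $K$ and $Z$. So by Lemma \ref{lem:graph}(i), for large $K$ different copies of $G$ do not touch, and neither do different copies of $G'$. For large $Z$ the only contact between $G+q_j$ and $G'+p_i$ is within the induced path $T+p_i+q_j$, of which they use opposite halves.

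The matroid of the union has the $3N$ ports as a basis. The copy $E_j$ of $V$ in $G+q_j$ has the same closure as the ports $p_i+q_j$, $1\leq i\leq N$. Contract the $N$ independent elements $m'+p_i$. The result has rank $2N$ and is spanned by any two of the $E_j$. Hence these are pairwise skew and keep their valuated matroids. The last assertion is Lemma \ref{lem:product}.
\end{proof}

To compare representations we normalize them. Fix a basis of $M$ itself, unrelated to $\B$. Exhaust $\Lambda$ by increasing finite connected sets $V_s$ of rank at least $4$ that contain the fundamental circuits of their elements with respect to this basis. Choose nested spanning trees of their fundamental graphs. Given a representation, rescale it so that its matrix in this basis has entry $1$ on each tree edge. The normalized matrices of equivalent representations differ only by conjugating all entries by one element of $D$.

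\begin{proposition}\label{prop:skew}
$M$ has a representation over a valued division ring.
\end{proposition}
\begin{proof}
Let $E$ be a loopless minor of rank $N$. Let $F$ be a hyperplane of $E$, and let $a,b$ span a line, with $a\notin F$. In the minor of Proposition \ref{prop:triple}, which has rank $2N$, contract the set $F_2\cup\{a_1\}$ of rank $N$. The closure of $a_3$ then contains $a_2$, and hence all of $E_2$. So $E_3$ spans the contraction and is still a copy of $E$, and $b_1\in\cl(a_3,b_3)$. The closure of $F_3$ contains $F_1$, hence all of $E_1$, and in particular $b_1$. Finally $b_1$ is not a loop, because $E_1$ and $E_2$ were skew.

Thus $E$ extends to a minor of $M$ of the same rank in which the given line and hyperplane meet. Start with $M|V_s$ and repeat this countably many times, treating every line and hyperplane that arises. The union is a connected valuated matroid whose simplification satisfies the hypotheses of Theorem \ref{thm:classical}(ii). By Lemma \ref{lem:valuation}, $M|V_s$ has a representation over a valued division ring $D_s$.

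Normalize these representations, and give one fixed element weight $1$. The weights are then determined along the trees, so they do not depend on $s$. Therefore the absolute values of the matrix entries do not depend on $s$. Neither do those of the coefficients of a circuit relation, once a chosen coefficient is scaled to be $1$.

Fix a nonprincipal ultrafilter. Let $D$ be the ring of bounded sequences in $\prod D_s$, modulo those whose absolute values have limit $0$ along the ultrafilter. It is a valued division ring, and the normalized matrices define a configuration over $D$. In this configuration the fixed basis is independent, and every circuit of $M$ satisfies a relation with all coefficients nonzero. Any basis of $M|V_s$ therefore spans a space of dimension $r(V_s)$, and so is independent. This is the required representation.
\end{proof}

For the second main step, fix a representation $\rho$ of $M$ over a valued division ring $D$. A \emph{link} from $\alpha$ to $\beta$ is a gadget with two ports $\alpha,\beta\in\Z^3$ and a marked element whose support is $\{\alpha,\beta\}$. In the induced representation of its matroid, modulo the marked element, we have $\rho(\alpha)=\gamma\rho(\beta)$ for a unique $\gamma\in D^*$. We call $\gamma$ the \emph{gain} of the link. Compatible links that form a path can be concatenated, by moving all marked elements but one into $J$, and their gains multiply.

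Let $P,Q$ be links with a common starting point and with displacements $p,q$. Suppose that $P$, $Q$, $P+q$ and $Q+p$ are compatible, with four distinct ports. By Lemma \ref{lem:product} the four marked elements are dependent, so they do not span the ports. Hence
\begin{equation}\label{eq:square}
\gamma(P)\,\gamma(Q+p)=\gamma(Q)\,\gamma(P+q).
\end{equation}

Now let $a,b$ be large integers, and put $p=ae_1$, $q=be_2$ and $\Gamma=\Z p+\Z q$. Let $X$ be a shortest path from $0$ to $p$ in the union of $T^+$, $T^++p$ and the tube over $\{0\leq\alpha_1\leq a,\ \alpha_2=0,\ \alpha_3\geq a\}$. Let $Y$ be a shortest path from $0$ to $q$ in the union of $T^-$, $T^-+q$ and the tube over $\{\alpha_1=0,\ 0\leq\alpha_2\leq b,\ \alpha_3\leq-b\}$. Both are links, with one row marked and the other rows in $J$.

We regard the $\Gamma$-translates of $X$ and $Y$ as the horizontal and vertical edges of the square lattice $\Gamma$. Two of them do not touch unless they have a common endpoint, and a horizontal edge is compatible with every vertical edge. In particular \eqref{eq:square} applies to each unit square.

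\begin{proposition}\label{prop:commute}
For every finite set $V$, the configurations $(\rho(m+\alpha))_{m\in V}$, $\alpha\in\Gamma$, are all equivalent to one configuration with coordinates in a commutative subfield of $D$.
\end{proposition}
\begin{proof}
Take an upper gadget for $V$ with $K=3a$ and $Z$ very large. Its ports lie on one horizontal line of $\Gamma$, three steps apart. It does not touch the edges of $\Gamma$ that have no endpoint at a port, and it is compatible with all vertical edges. It carries $V+ze_3$. On replacing $\rho$ by the representation $m\mapsto\rho(m-ze_3)$, it suffices to prove the claim for $V+ze_3$. By \eqref{eq:square} for the unit squares, we can rescale the vectors $\rho(\alpha)$, $\alpha\in\Gamma$, so that all edges of $\Gamma$ have gain $1$.

For $m\in V+ze_3$, write $\rho(m)=\sum c_i\rho(p_i)$ in the representation of the matroid of the gadget. Suppose that $c_i$ and $c_j$ are nonzero, with $i<j$. Marking $m$ and moving the other ports into $J$ gives a link $G$ from $p_i$ to $p_j$, with gain $-c_i^{-1}c_j$. It is enough to show that the gains of these links are invariant under $\Gamma$ and commute with one another.

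We write lattice paths as words, with a bar for a reversed link. First take $P=G$, and let $Q$ be
$$(YXY\bar X)^sY\qquad\text{or}\qquad(YXY\bar X)^sYXY$$
with $s$ large. These paths turn at every inner vertex and stay in a vertical strip of width one. So their copies at the two ends of $G$ do not touch, and none of their horizontal edges lies on the bottom or the top line. The two copies of $G$ are far apart. Thus \eqref{eq:square} applies, at every position in $\Gamma$. As $Q$ has gain $1$, the function $\alpha\mapsto\gamma(G+\alpha)$ is invariant under $(2s+1)q$ and $p+(2s+2)q$ for all large $s$. These vectors generate $\Gamma$, so the function is constant.

Now let $G,G'$ be two such links, and take
$$P=(XY)^s\,G\,(YX)^s,\qquad Q=(Y\bar X)^s\,Y\bar G'\,Y(\bar XY)^s.$$
The path $P$ runs up and to the right, and begins and ends horizontally. The path $Q$ runs up and to the left, and begins and ends vertically. Hence adjacent sides of the parallelogram meet only at their corner, where a horizontal edge meets a vertical one. For large $s$ opposite sides are far apart, and each copy of $G$ or $G'$ is far from the other three sides. Its own side meets its horizontal line only at its two ends, by vertical edges. So \eqref{eq:square} applies again, and it says that $\gamma(G)$ commutes with $\gamma(G')^{-1}$.
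\end{proof}

It remains to assemble these results.

\begin{theorem}\label{thm:main}
A separated tropical ideal of essential dimension at least $4$ is realizable if and only if it is multiplicative.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}. For sufficiency, take a normalized representation $\rho$ from Proposition \ref{prop:skew}. By Proposition \ref{prop:commute}, applied to the sets $V_s$, the entries of its matrix commute. So we may replace $D$ by the valued field $k$ that they generate. Let $W$ be the span of the vectors $\rho(m)$ over $k$.

Apply Proposition \ref{prop:commute} again, now over $k$. It shows that $\rho$ and $m\mapsto\rho(m+\alpha)$ have the same normalized matrix when $\alpha\in\Gamma$. Hence there is a linear automorphism $\tau_\alpha$ of $W$ with
$$\tau_\alpha\rho(m)\in k^*\rho(m+\alpha)\qquad\text{for all }m\in\Lambda.$$
Since $M$ is connected, such an automorphism is unique up to a scalar. The vectors $\alpha\in\Lambda$ for which it exists form a subgroup. On this subgroup the commutator $\omega(\alpha,\beta)$ of $\tau_\alpha$ and $\tau_\beta$ is an alternating bimultiplicative form with values in $k^*$.

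Put $v=\rho(0)$. The links $X$ and $Y$ give relations $v\equiv c\,\tau_pv$ and $v\equiv c'\tau_qv$. Applying $\tau_q$ to the first and $\tau_p$ to the second gives the relations of $X+q$ and $Y+p$. Thus \eqref{eq:square} says that $cc'\tau_p\tau_qv=c'c\,\tau_q\tau_pv$, that is, $\omega(ae_1,be_2)=1$. All of this holds for all large $a$ and $b$. Therefore $\tau_{e_1}$ and $\tau_{e_2}$ exist, and they commute.

We now vary the frame. The cone $\sigma$ is open in its span, so it contains a basis $h_1,\dots,h_d$ of the lattice dual to $\Lambda/\Lambda_\sigma$. Let $\varepsilon_1,\dots,\varepsilon_d\in\Lambda$ lift the dual basis. Take distinct indices $i,j,l,l'$ and any $\kappa,\kappa'\in\Lambda_\sigma$. There is a frame with
$$w=h_{l'},\qquad e_1=\varepsilon_i+\kappa,\qquad e_2=\varepsilon_j+\kappa',\qquad e_3=\varepsilon_l.$$
The vectors $e_1$ obtained in this way generate $\Lambda$, and the products $e_1\wedge e_2$ generate $\bigwedge^2\Lambda$. So $\tau_\alpha$ exists for all $\alpha\in\Lambda$, and $\omega=1$.

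Choosing the automorphisms on a basis of $\Lambda$ makes $W$ a $k[\Lambda]$-module with $x^mv\in k^*\rho(m)$. Let $\mathfrak a$ be the annihilator of $v$. Then $m\mapsto x^mv$ is a representation of $M$, with some weights $\lambda$. Both $I$ and $\mathfrak a$ are invariant under translation, so for each $\alpha$ the ratio $\lambda(m+\alpha)/\lambda(m)$ is constant on every circuit, and hence on $\Lambda$. Thus $\lambda/\lambda(0)$ is a homomorphism. After extending the valued field if necessary, it equals $|\chi|$ for a homomorphism $\chi:\Lambda\to k^*$. The substitution $x^m\mapsto\chi(m)x^m$ takes $\mathfrak a$ to an ideal whose tropicalization has the same circuits as $I$, with the same coefficients. This ideal realizes $I$.
\end{proof}

\begin{corollary}\label{cor:supports}
Let $\mathfrak p\subset k[\Z^n]$ be a prime ideal such that $\trop(\mathfrak p)$ has essential dimension at least $4$. Then every tropical ideal with the same underlying matroid as $\trop(\mathfrak p)$ is realizable over some valued field.
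\end{corollary}
\begin{proof}
The three notions of Definition \ref{def:main} depend only on the underlying matroid. Apply Proposition \ref{prop:necessary} and Theorem \ref{thm:main}.
\end{proof}

By a \emph{tropical cycle} we mean a nonempty pure balanced rational polyhedral complex with positive integer weights, up to refinement. It is \emph{indecomposable} if it is not a sum of two such cycles. Let $\Pi\subset\R^5$ be the tropicalization of the hyperplane $1+y_1+\dots+y_5=0$.

\begin{corollary}\label{cor:cycles}
An indecomposable tropical cycle $C\subseteq\R^n$, of any dimension, is the tropicalization of an integral subvariety of a torus over an algebraically closed valued field if and only if $C\times\Pi$ is the variety, with multiplicities, of a separated multiplicative tropical ideal.
\end{corollary}
\begin{proof}
The variety of $\trop(\mathfrak a)$, with its multiplicities, is the usual tropicalization of the subscheme defined by $\mathfrak a$ \cite{MR20,MR22}. If $X$ realizes $C$, apply Proposition \ref{prop:necessary} to the product of $X$ with the hyperplane.

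Conversely, a tropical ideal with variety $C\times\Pi$ has essential dimension at least $4$, since $\Pi$ is a four-dimensional fan without lineality. By Theorem \ref{thm:main} it is realized by a subscheme $Y$, over a field that we may take to be algebraically closed. Let $Y_i$ be the reduced top-dimensional components of $Y$, and let $X_i$ and $Z_i$ be the closures of their projections to the two tori. The tropicalizations of $X_i$ and $Z_i$ lie in $C$ and $\Pi$, so comparing dimensions gives $Y_i=X_i\times Z_i$. By balancing, $\trop(Z_i)$ is a positive integer multiple of $\Pi$. Hence $C$ is a positive integer combination of the cycles $\trop(X_i)$. Being indecomposable, it equals one of them.
\end{proof}

\end{document}
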